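\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}

\title{\Large\textbf{Geometric Horizons Are Non-Generic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the geometric horizon conjecture of Coley, McNutt and Shoom, and prove an amended form of it. For generic vacuum initial data in four dimensions, the Weyl tensor of the development is algebraically special on a set of dimension at most two, and none of its covariant derivatives is of type {\bf II} at any point. This applies to asymptotically flat black holes arbitrarily close to any subextremal Kerr solution. The second part of the conjecture fails for the Vaidya solution, and no system of scalar polynomial invariants vanishes exactly on the horizon of every static black hole. However, one real, non-polynomial invariant vanishes on non-expanding horizons and on spherical marginally trapped tubes. In any black hole that settles down to subextremal Kerr, its zeros at late times and bounded radius form a single smooth, foliation-independent hypersurface that converges to the event horizon.
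\end{abstract}

\subsection*{Introduction}

The boundary of a black hole is hard to locate while the hole is evolving. The event horizon is fixed only by the whole future of the spacetime. Marginally trapped tubes, its usual quasi-local substitutes, change with the slicing \cite{AK}. In equilibrium the curvature offers a third description. On a non-expanding horizon (a null hypersurface with zero expansion, subject to a mild energy condition) the generator is a repeated principal null direction of the Weyl tensor \cite{ABL}. On a weakly isolated horizon the derivatives of the curvature are also algebraically special \cite{CM}, and stationary horizons can be detected by scalar invariants \cite{PS}.

Coley, McNutt and Shoom \cite{CMS} conjectured that this picture extends to dynamical black holes. Part I of their conjecture says that an algebraically general black hole spacetime contains a smooth hypersurface, the \emph{geometric horizon}, on which the curvature is algebraically special. Part II says that if the curvature is special everywhere and its covariant derivative is not, then the derivative becomes special on the horizon. In both parts the horizon is to be found from scalar polynomial invariants.

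The conjecture has since been examined in the Kastor--Traschen solutions \cite{KT} and in numerical binary mergers \cite{CPS}. It has been recast in terms of preferred null frames \cite{Frame}, and it remains in use \cite{LDC}. The evidence consists of isolated horizons, particular exact solutions and simulations. To our knowledge there has been neither a proof nor a disproof for dynamical vacuum black holes.

Algebraic speciality of the Weyl tensor is one complex condition, so a naive count gives a set of codimension two. For metrics subject to no field equations, such counts are justified by jet transversality \cite{Rendall}. The content of the conjecture is that the Einstein equations and the presence of a black hole defeat this count. In this paper we prove that they do not (Theorems 1 and 2). We also refute Part II (Proposition 2) and the identification by polynomial invariants (Proposition 1). We then show that a weaker, real condition on the curvature does define a horizon (Theorem 3).

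\subsection*{Scalar polynomial curvature invariants}

Spacetimes are smooth, oriented and four-dimensional, with signature $(-+++)$. A tensor is of \emph{type} {\bf II} at a point if, for some null direction, all its components of positive boost weight vanish. This includes all the more special types. The Weyl tensor $C$ is of type {\bf II} exactly where $I^3-27J^2=0$, with $I,J$ its complex quadratic and cubic invariants \cite{Exact}. A \emph{scalar polynomial invariant} ($SPI$) of order $N$ is a polynomial in complete contractions of the Riemann tensor and its first $N$ covariant derivatives.

We first show that $SPI$s are inadequate even in equilibrium. Let $q(z)$ be a polynomial with $q(\pm M)=0$. Add to the Weyl potential of the Schwarzschild metric of mass $M$ the axisymmetric harmonic polynomial equal to $q$ on the axis. The result is a static \emph{distorted black hole}, which is vacuum near its regular spherical horizon \cite{GH}.

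\paragraph{Proposition 1:}
{\em (a) Given $N$ and a point of the Schwarzschild exterior, there is a point on the horizon of a distorted black hole at which all $SPI$s of order $N$ take the same values.

(b) Suppose that an $SPI$ vanishes on the horizon for all sufficiently small $q$, where the bound may depend on the degree of $q$. Then it vanishes identically in the Schwarzschild spacetime.}

\begin{proof}
For $f(z)$ analytic near $0$, let
\[
u=\sum_{j\ge0}\frac{(-1)^j}{(j!)^2}\Big(\frac\rho2\Big)^{2j}f^{(2j)}(z)
\]
be the axisymmetric harmonic function with $u(0,z)=f(z)$. Define $w$ by $w(0,z)=f(z)$ and
\[
w_\rho=u_\rho+\rho(u_\rho^2-u_z^2),\qquad w_z=u_z+2\rho u_\rho u_z .
\]
These are Weyl's vacuum equations for both of the metrics
\[
g_\pm=\pm\big(\rho^2e^{2u}d\alpha^2-e^{-2u}d\beta^2\big)+e^{2w}(d\rho^2+dz^2).
\]
The set $\rho=0$ is an axis of $g_+$ and a horizon of $g_-$. Put $(x,y)=\rho(\cos\alpha,\sin\alpha)$ for $g_+$ and $(x,y)=\rho(\cosh\alpha,\sinh\alpha)$ for $g_-$. Then $\rho^2=x^2\pm y^2$ and
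\[
g_\pm=e^{2u}(dx^2\pm dy^2)+\frac{e^{2w}-e^{2u}}{\rho^2}(x\,dx\pm y\,dy)^2+e^{2w}dz^2\mp e^{-2u}d\beta^2 .
\]
Both metrics are analytic at the origin, since $u$ and $w$ are analytic in $(\rho^2,z)$ and agree at $\rho=0$. The substitution $(y,\beta)\to(iy,i\beta)$ interchanges them. Hence an $SPI$ $P$ has the same value $P[f]$ at the origin for both. This value is a polynomial in $e^{\pm f(0)}$ and finitely many derivatives of $f$ at $0$, their number depending only on the order of $P$.

Near the point of the axis at radius $r_0>2M$, the Schwarzschild metric is $g_+$ with
\[
f=-\tfrac12\log\big(1-2M/(r_0+z)\big).
\]
Near the equator of its bifurcation surface, and after constant rescalings of $\alpha$ and $\beta$, the distorted black hole is $g_-$ with
\[
f=q(z)+\tfrac12\log\big(4M^2/(M^2-z^2)\big).
\]
The values of the $SPI$s at the origin are also their values on the horizon generator through it, since they are invariant under the Killing flow.

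The polynomials $q$ divisible by $M^2-z^2$ realise every finite jet at $z=0$. Matching the jets of the two functions $f$ and using spherical symmetry gives (a). In (b), $P[f]$ vanishes on an open set of jets and so vanishes identically. Thus $P=0$ for $r>2M$, and for all $r>0$ by analyticity.
\end{proof}

\paragraph{Comments:}
The exchange of an axis and a horizon by a double Wick rotation is classical, and it was noted in \cite{CMS} that $SPI$s may have unwanted zeros on axes. Proposition 1 shows that these zeros cannot be avoided, and that in the Schwarzschild case they fill the spacetime. This is consistent with \cite{PS}, where the invariant is adapted to the cohomogeneity of the given spacetime.

\subsection*{Examples and motivation}

The Vaidya solution
\[
ds^2=-\Big(1-\frac{2m(v)}r\Big)dv^2+2\,dv\,dr+r^2d\Omega^2
\]
is offered in \cite{CMS} as a dynamical example of Part II. It was later observed \cite{Frame} that, for general spherical metrics, a radial component of $\nabla C$ of positive boost weight can survive on the marginally trapped tube. For the Vaidya solution one can exclude every null direction at every point.

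\paragraph{Proposition 2:}
{\em Let $m>0$ and $m'>0$. The Riemann tensor of the Vaidya solution is of type {\bf II} everywhere, but its covariant derivative is of type {\bf II} nowhere. Hence Part II of the conjecture is false.}

\begin{proof}
Write $\omega_{ab}$ for the tensor $r^2d\Omega^2$. Then
\[
R_{ab}=\frac{2m'}{r^2}v_{,a}v_{,b},\qquad v_{;ab}=-\frac m{r^2}v_{,a}v_{,b}+\frac1r\omega_{ab},\qquad C_{abcd}C^{abcd}=\frac{48m^2}{r^6}.
\]
The Weyl and Ricci tensors are of type {\bf II} with respect to $\partial_r$. Suppose that the derivative of the Riemann tensor is of type {\bf II} at some point with respect to a null vector $k$. Then so are $\nabla C$ and its divergence, which is a non-zero multiple of $\nabla_cR_{ab}-\nabla_aR_{cb}$.

If $k$ is not parallel to $\partial_r$, then $dv(k)\ne0$. Choose $x\ne0$ orthogonal to both $k$ and $\partial_r$. It is spacelike, and $\omega(x,x)=g(x,x)>0$. The quantity
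\[
x^ck^ax^b(\nabla_cR_{ab}-\nabla_aR_{cb})=\frac{2m'}{r^3}\,\omega(x,x)\,dv(k)
\]
is non-zero and involves only components of positive boost weight, a contradiction.

If $k$ is parallel to $\partial_r$, then $C$ and $\nabla C$ are both of type {\bf II} with respect to $k$. This forces $C^{abcd}\nabla_kC_{abcd}=0$, which contradicts $\partial_r(48m^2/r^6)\ne0$.

A mass function with $m'>0$ and finite positive limits at $v=\pm\infty$ gives a black hole that obeys the dominant energy condition and violates Part II.
\end{proof}

We next describe the black holes relevant to Part I. Let $g_K$ be a Kerr metric with $|a|<M$ in ingoing coordinates $(v,r,\theta,\phi)$. Put $t=v-r$, $\varrho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. A spacetime \emph{settles down to Kerr} if it contains a region
\[
\mathcal R=\{t\ge t_0,\ r_1\le r\le R\},\qquad r_-<r_1<r_+<R,
\]
in which $g-g_K$ and its derivatives up to order four are bounded by a non-increasing function $\eta(t)$ that tends to zero. Norms are taken in a $t$-independent Riemannian metric.

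Regard the Weyl tensor as a symmetric operator on the three-dimensional space of self-dual bivectors. Let $\mathcal U$ be the open set where one of its three eigenvalues has strictly larger modulus than the other two. The eigenbivector of a simple eigenvalue is non-null and varies smoothly. It therefore determines two null directions $\ell,n$, which span a timelike plane $\Pi$. In a Newman--Penrose frame containing $\ell$ and $n$ we have $\Psi_1=\Psi_3=0$. This is the quasi-Kinnersley frame \cite{BBBN}.

If $\Psi_0=\Psi_1=0$ in some frame, the eigenvalues are proportional to $(-2,1,1)\Psi_2$. The point then lies in $\mathcal U$ exactly when $\Psi_2\ne0$. In that case a null rotation removes $\Psi_3$, which shows that the repeated principal null direction is one of $\ell,n$. In particular Kerr lies in $\mathcal U$, and so does the late part of $\mathcal R$.

\paragraph{Proposition 3:}
{\em If a spacetime settles down to Kerr, then at late times every sphere of constant $t$ and $r$ in $\mathcal R$ contains a point where the Weyl tensor is algebraically special.}

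\begin{proof}
Normalise $\ell$ by $dt(\ell)=1$. Then $\Psi_0$ is a section of the square of the complex line bundle $\Pi^\perp$. Over a late sphere $\Pi^\perp$ is close to the corresponding Kerr bundle, which deforms to the tangent bundle of the sphere as $a\to0$. Its square thus has Euler number $\pm4$, so $\Psi_0$ has a zero. At that point $\Psi_0=\Psi_1=0$.
\end{proof}

The same index argument is known for the radiation field at infinity \cite{ZNZ}. It shows that special points are always present, but as plentifully outside the horizon as on it. The question is whether they can form a hypersurface.

\subsection*{The Geometric Horizon Conjecture}

Let $\Sigma$ be a connected, oriented 3-manifold without boundary, and let $\Phi$ be the constraint map. For smooth vacuum data $d=(\gamma,K)$, let $\mathcal M(d)$ be the maximal globally hyperbolic development. Killing initial data (KIDs) are the elements of $\ker D\Phi_d^*$. They correspond to the Killing fields of $\mathcal M(d)$ \cite{Moncrief}, and generic asymptotically flat data have none \cite{BCS}.

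Fix a Fr\'echet space $E$ of pairs of symmetric tensors, with continuous inclusions $C_c^\infty(\Sigma)\subset E\subset C^\infty(\Sigma)$, and fix a smooth pair $d_*$. Let $X$ be the set of vacuum data in $d_*+E$ that have no non-zero KID. The choice of $E$ allows any decay conditions to be imposed. The data need not be small, and may describe collapse or several black holes.

\paragraph{Theorem 1:}
{\em $X$ is a Baire space. For all $d$ in a residual, and hence dense, subset of $X$, the following hold in $\mathcal M(d)$.

(a) The set where the Weyl tensor is algebraically special is the image of a (possibly empty) two-dimensional manifold under a proper smooth map. In particular it contains no hypersurface, and the Petrov type is {\bf I} on an open dense set.

(b) For every $k\ge1$, the tensor $\nabla^kC$ is not of type {\bf II} at any point.}

\medskip
For the application to black holes, take the horizon-penetrating, asymptotically flat slice of a subextremal Kerr solution used in \cite{Hintz}, continued inwards to $\Sigma=\{r>r_a\}$ with $r_-<r_a<M$. Let $d_*$ be the Kerr data. Let $E$ consist of the pairs that are smooth up to $r=r_a$ and decay, with all derivatives, faster than any power of $r$.

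\paragraph{Theorem 2:}
{\em Every sufficiently small open neighbourhood of the Kerr data in $d_*+E$ meets $X$ in a non-empty open set. For a residual set of data in it, the development is an asymptotically flat vacuum black hole that settles down to Kerr and satisfies (a) and (b). Hence Part I of the conjecture is false.}

\paragraph{Standard results:}
The proofs use the following three facts.

\medskip
(F1) The KID equations are of finite type. Their solutions are the parallel sections of a connection on a bundle of rank ten, whose coefficients depend continuously on finitely many derivatives of the data (see, e.g., \cite{BCS}). So there are no KIDs exactly when the holonomies of some finite set of loops have no common non-zero fixed vector. This is an open condition on the data and on the loops. Any domain containing the loops has no KIDs, and the loops can be moved off any given point.

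\medskip
(F2) Let $d$ be vacuum data, $\Omega\Subset\Sigma$ a connected domain with smooth boundary, and $O\subset\Omega$ an open set. We require $O$ to be non-empty if $\Omega$ has KIDs.
\begin{itemize}
\item[(i)] For $f\in C_c^\infty(\Omega)$ there is a smooth $h$, vanishing outside $\Omega$, with $D\Phi_dh=f$ outside $O$.
\item[(ii)] Let $h_1,\dots,h_n\in C_c^\infty(\Omega)$ satisfy $D\Phi_dh_i=0$ outside $O$. Then there are smooth pairs $d_s$, for small $s\in\mathbb R^n$, with $d_0=d$ and $\partial_{s_i}d_s|_{s=0}=h_i$, such that $d_s=d$ outside $\Omega$ and $\Phi(d_s)=0$ outside $O$. For each $N$, the family is $C^N$ in $(s,x)$ for $s$ near $0$.
\end{itemize}
This is the local deformation theorem of Corvino and Schoen \cite[Theorem 2]{CS} and of Chru\'sciel and Delay \cite[Sections 3 and 5]{CD}, which solves the constraints modulo the KIDs. A non-zero KID cannot vanish on an open set, so this cokernel is removed by finitely many sources supported in $O$. For (ii) one corrects $d+\sum s_ih_i$, whose error is $O(|s|^2)$, by the inverse function theorem, which also gives the dependence on $s$.

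\medskip
(F3) On a neighbourhood of a compact subset of $\mathcal M(d)$, the development depends continuously on the data in $C^\infty$, and differentiably on parameters to any prescribed finite order \cite{Ringstrom}. A compactly supported solution of the linearised constraints on a Cauchy surface is induced by a solution of the linearised vacuum equations with spatially compact support. Two linearised solutions with the same data differ by some $\mathcal L_\xi g$ \cite{FH}.

\paragraph{Varying the curvature at a point:}
Let $W_k$ be the $k$th covariant derivative of the Weyl spinor $\Psi_{ABCD}$, symmetrised over all unprimed and over all primed indices. Its components in an oriented, time-oriented orthonormal frame lie in
\[
V_k=S^{k+4}\mathbb C^2\otimes\overline{S^k\mathbb C^2}.
\]
On a spacelike slice, use the frame formed by the unit normal and the Gram--Schmidt orthonormalisation of a coordinate basis. By the Gauss--Codazzi and vacuum equations, $W_k(p)$ is then a universal smooth function of a finite jet of the data at $p$. Each solution of the linearised constraints near $p$ thus gives a variation $\delta W_k(p)$.

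The next lemma adapts a device of \cite{BCS}, where polynomial solutions of the flat linearised constraints are used to destroy KIDs.

\paragraph{Lemma 1:}
{\em For any vacuum data, any point $p$ and any $k$, there are finitely many smooth solutions of the linearised constraints near $p$ whose variations $(\delta W_0,\dots,\delta W_k)(p)$ span $V_0\oplus\dots\oplus V_k$ over $\mathbb R$.}

\begin{proof}
First take flat data. Let $\ell_a=o_A\bar o_{A'}$ and $m_a$ belong to a constant null frame, and let $c\in\mathbb C$. The tensor
\[
\mathrm{Re}(c\,m_am_b)\,(\ell\cdot x)^{j+2}
\]
is trace-free, divergence-free and satisfies the wave equation, so it solves the linearised vacuum equations. At the origin $\delta W_i=0$ for $i\ne j$, while $\delta W_j$ runs through all complex multiples of $o^{j+4}\bar o^{\,j}$ as $c$ varies. These spinors span $V_j$ as $o$ varies, because the monomials in $o$ and $\bar o$ are linearly independent functions. So the lemma holds for flat data, with finitely many polynomial solutions $h^0$.

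For general data choose coordinates with $p=0$ and $\gamma_{ij}(0)=\delta_{ij}$. On the closed unit ball set
\[
\gamma^\epsilon_{ij}(y)=\gamma_{ij}(\epsilon y),\qquad K^\epsilon_{ij}(y)=\epsilon K_{ij}(\epsilon y).
\]
These are the vacuum data of $\epsilon^{-2}g$. The rescaling multiplies $W_j$ by $\epsilon^{j+2}$, so it suffices to prove the lemma for one $\epsilon>0$. As $\epsilon\to0$ the data converge smoothly to flat data. The coefficients of the linearised constraint operator $P_\epsilon$ therefore converge to those of
\[
P_0(\delta\gamma,\delta K)=\big(\partial_i\partial_j\delta\gamma_{ij}-\partial^2\delta\gamma_{ii},\ \partial_j\pi_{ij}\big),\qquad \pi_{ij}=\delta K_{ij}-\delta_{ij}\,\delta K_{ll}.
\]
Define $A(u,Y)=(\delta\gamma,\delta K)$ by $\delta\gamma_{ij}=u\delta_{ij}$ and $\pi_{ij}=\partial_iY_j+\partial_jY_i-\delta_{ij}\partial_lY_l$. Then
\[
P_0A(u,Y)=(-2\partial^2u,\ \partial^2Y).
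\]
With Dirichlet conditions this is an isomorphism $C^{N+2,\alpha}\to C^{N,\alpha}$. For small $\epsilon$ the operator $P_\epsilon A$ is also an elliptic isomorphism, with uniformly bounded inverse. Hence
\[
h^\epsilon=h^0-A(P_\epsilon A)^{-1}P_\epsilon h^0
\]
solves $P_\epsilon h^\epsilon=0$, is smooth by elliptic regularity, and tends to $h^0$ in $C^{N+1}$. For $N$ large, the variations given by the $h^\epsilon$ tend to those given by the $h^0$. They therefore span for small $\epsilon$.
\end{proof}

Given a family of metrics $g_s$, let $F(s,e)\in V_k$ denote the components of $W_k[g_s]$ in a $g_s$-orthonormal frame $e$. We regard $F$ as a Lorentz-equivariant map on the manifold of all pairs $(s,e)$, in which the base point of $e$ also varies.

\paragraph{Lemma 2:}
{\em Let $d\in X$, let $Z\subset\mathcal M(d)$ be compact, and fix $k$. There is a finite-dimensional family $d_s\in X$, with $d_s\to d$ as $s\to0$, for whose developments $F$ is a submersion at $s=0$ over $Z$.}

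\begin{proof}
Let $p\in Z$, and choose a smooth spacelike Cauchy surface $\Sigma'$ through $p$ \cite{BS}. It has no KIDs, because $\mathcal M(d)$ has no Killing fields. Apply Lemma 1 on $\Sigma'$, and multiply the resulting solutions by a cut-off function equal to one near $p$. The errors in the linearised constraints are compactly supported in $\Sigma'\setminus\{p\}$. By (F1), their supports lie in a connected domain $\Omega\Subset\Sigma'\setminus\{p\}$ with no KIDs. By (F2)(i) the errors can be removed without changing the solutions near $p$.

By (F3) we obtain spatially compact solutions $h_i$ of the linearised vacuum equations on $\mathcal M(d)$. Consider any family of metrics having the $h_i$ among its tangents at $s=0$. Using frames adapted to $\Sigma'$, Lemma 1 shows that $F$ is a submersion at $s=0$ at one frame over $p$. By equivariance it is a submersion at all frames over $p$. The differential of $F$ at $s=0$ depends only on the tangents. So the same holds over a neighbourhood of $p$ determined by the $h_i$.

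Cover $Z$ by finitely many such neighbourhoods and collect all the $h_i$. They induce compactly supported solutions of the linearised constraints on $\Sigma$. Choose a domain in $\Sigma$ that contains their supports and has no KIDs. Then (F2)(ii), with $O$ empty, gives vacuum data $d_s$ with these tangents. They converge to $d$ in $d_*+E$, and by (F1) they lie in $X$ for small $s$.

The tangents of their developments are $h_i+\mathcal L_{\xi_i}g$. Near $Z$ the Lie derivatives are removed by pulling back with $s$-dependent diffeomorphisms. This does not affect whether $F$ is a submersion.
\end{proof}

\paragraph{Proof of Theorem 1:}
Positivity of $\gamma$ is a countable intersection of open conditions, $\Phi=0$ is a closed condition, and the absence of KIDs is relatively open. So $X$ is a $G_\delta$ subset of a complete metric space, and is a Baire space.

Let $\mathcal N$ be the six-dimensional bundle of null directions over $\mathcal M(d)$. The complex components of $W_k$ are labelled by $0\le i\le k+4$ and $0\le j\le k$, and have boost weight $k+2-i-j$. The number with positive weight is
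\[
n_k=\tfrac12(k+2)(k+3)-1 .
\]
The subspace of $V_k$ on which these components vanish depends only on the null direction. Taking $W_k$ modulo this subspace defines a section $\sigma_k$ of a real vector bundle of rank $2n_k$ over $\mathcal N$. If $\nabla^kC$ is of type {\bf II} with respect to a direction, then $\sigma_k$ vanishes there, since $W_k$ is an equivariant linear image of $\nabla^kC$. For $k=0$ the converse also holds.

Suppose that every $\sigma_k$ is transverse to the zero section. Since $2n_0=4$, the zeros of $\sigma_0$ form a closed two-dimensional submanifold of $\mathcal N$. Its projection to spacetime is proper, because the fibres of $\mathcal N$ are compact. The image is closed and has Hausdorff dimension at most two, which gives (a). For $k\ge1$ we have $2n_k\ge10>6$, so $\sigma_k$ has no zeros, which gives (b). It remains to show that transversality holds on a residual set.

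To compare different developments, label points by geodesics issuing from $\Sigma$. For $x\in\Sigma$ and $(\tau,Y)\in\mathbb R\times T_x\Sigma$, put
\[
p_d(x,\tau,Y)=\exp_x(\tau\nu+Y)
\]
whenever this is defined, where $\nu$ is the future unit normal. The domain of $p_d$ is open. The map is onto $\mathcal M(d)$, since every inextendible timelike geodesic meets $\Sigma$.

Choose countably many compact sets $B\subset\mathbb R\times T\Sigma$ whose interiors form a base of the topology. Let $X_B$ be the set of $d\in X$ for which $p_d$ is defined on $B$. Let $X_{B,k}\subset X_B$ be the subset for which $\sigma_k$ is transverse to zero over $p_d(B)$. Both sets are open, by (F3) and compactness.

We claim that $X_{B,k}$ is dense in $X_B$. Given $d\in X_B$, apply Lemma 2 to a compact neighbourhood $Z$ of $p_d(B)$. The map $F$ remains a submersion over $Z$ for small $s$. So $\sigma_k$, regarded as a section depending jointly on $s$ and the point of $\mathcal N$, is transverse to zero. By the parametric form of Sard's theorem, for which $C^3$ regularity is enough here, $\sigma_k$ is transverse to zero over the interior of $Z$ for almost every small $s$. For small $s$ this interior contains $p_{d_s}(B)$. Thus $d$ is a limit of points of $X_{B,k}$, as claimed.

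Each set $X_B\setminus X_{B,k}$ is therefore nowhere dense. Let $d$ lie outside their countable union. Every point of $\mathcal M(d)$ belongs to $p_d(B)$ for some $B$ with $d\in X_B$, and then $d\in X_{B,k}$ for all $k$. So every $\sigma_k$ is transverse to zero everywhere. \qed

\paragraph{Proof of Theorem 2:}
We first show that the Kerr data are a limit of data in $X$. Continue the slice to $r>r_b$, where $r_-<r_b<r_a$, and let $O$ be a ball in $r_b<r<r_a$. Fix $p\in\Sigma$. Apply Lemma 1 with $k=1$, and cut off the solutions near $p$. Correct them by (F2)(i) on a domain that contains $O$ and avoids $p$. Then apply (F2)(ii) on a larger domain.

Since $O$ lies outside $\Sigma$, the restrictions to $\Sigma$ are vacuum data $d_s$, and they tend to $d_*$ in $d_*+E$. The map $s\mapsto(W_0,W_1)(p)$ is a submersion at $s=0$, so it is open there.

By the Bianchi identity $\nabla_{EE'}\Psi_{ABCD}=W_1$. The gradients of $I$ and $J$ are, up to constants, the contractions of $W_1$ with $\Psi_{ABCD}$ and with its Hessian $H_{ABCD}=\Psi_{(AB}{}^{EF}\Psi_{CD)EF}$. In the notation of binary forms, take $\Psi=x^4+y^4$, so that $H$ is a non-zero multiple of $x^2y^2$. For each value of $E'$, the components of $dI$ and $dJ$ are the pairings of a quintic with $x\Psi$, $y\Psi$, $xH$ and $yH$. These four quintics are linearly independent, so $dI$ and $dJ$ can be prescribed freely. Hence
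\[
d\,\mathrm{Re}\,I\wedge d\,\mathrm{Im}\,I\wedge d\,\mathrm{Re}\,J\wedge d\,\mathrm{Im}\,J
\]
is a non-zero polynomial on $V_0\oplus V_1$, and it is non-zero on a dense set.

There are thus arbitrarily small $s$ for which these four invariants are functionally independent near $p$. A Killing field annihilates them, so it vanishes near $p$ and therefore everywhere. For such $s$ we have $d_s\in X$.

We now use the nonlinear stability of Kerr in the full subextremal range, in the form proved by Hintz \cite[Theorem 1.1 and the extension following it]{Hintz}; see also \cite{Szeftel}. It applies to smooth vacuum data on $r\ge M$ whose difference from $d_*$ is small in a certain weighted Sobolev norm of finite order, and this norm is continuous on $E$. The development then contains an asymptotically flat black hole region, reaching inside the horizon, in which the metric converges to a subextremal Kerr metric. On bounded ranges of $r$ the metric and its derivatives converge at the rate $O(t^{-2-\epsilon})$ for some $\epsilon>0$.

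All vacuum data close enough to $d_*$ therefore give black holes that settle down to Kerr. Theorem 1 completes the proof. \qed

\paragraph{Comments:}
It was suggested in \cite{CMS} that, if necessary, one might look for the smallest values of an invariant instead of its zeros. This does not rescue $|I^3-27J^2|$. By Proposition 3 its minimum is zero, and in the spacetimes of Theorem 2 that minimum is attained on a two-dimensional set meeting every late sphere in $\mathcal R$. On the other hand, Theorem 1 does not restrict the level sets on which this invariant is merely small, so it is compatible with the simulations in \cite{CPS}.

\subsection*{An amended conjecture}

Theorem 1 shows that a horizon cannot be defined by algebraic speciality, and Proposition 1 shows that polynomial invariants will not serve either. We therefore impose one real, non-polynomial condition.

Coley and McNutt \cite{Frame} proposed using the spin coefficient $\rho$ of a frame aligned with a principal null direction. Near Kerr the principal null directions branch at the points of Proposition 3, and $\rho$ is complex. We keep their idea, but use the smooth plane $\Pi$ and only the real expansions. Let $\perp^{ab}$ be the projector onto $\Pi^\perp$, normalise $\ell\cdot n=-1$, and define on $\mathcal U$
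\[
Q=-2\,\theta_{(\ell)}\theta_{(n)},\qquad \theta_{(\ell)}=\perp^{ab}\nabla_a\ell_b,\qquad\theta_{(n)}=\perp^{ab}\nabla_an_b .
\]
This is unchanged by boosts and by the exchange of $\ell$ and $n$. It is a real scalar determined pointwise by $C$ and $\nabla C$. By the event horizon in $\mathcal R$ we mean the boundary of the set of points that can send a causal signal within $\mathcal R$ to the outer tube $r=R$.

\paragraph{Theorem 3:}
{\em (a) $Q=0$ at every point of $\mathcal U$ that lies on a non-expanding horizon.

(b) In a spherically symmetric spacetime with areal radius $r$, we have $Q=4r^{-2}\nabla_ar\nabla^ar$ wherever $C\neq0$. Its zeros are thus the marginally trapped round spheres.

(c) Let a spacetime settle down to Kerr. There are constants $t_1$ and $c$ such that the zeros of $Q$ in $\mathcal R\cap\{t\ge t_1\}$ form a single smooth hypersurface
\[
r=r_++f(t,\theta,\phi),\qquad |f|\le c\,\eta(t),
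\]
with $Q>0$ outside it and $Q<0$ inside it. This hypersurface contains every non-expanding horizon in the region, and the event horizon lies in $|r-r_+|\le c\,\eta(t)$. If $\eta(t_0)$ is small enough, one may take $t_1=t_0$.}

\begin{proof}
(a) The generator of the horizon is a repeated principal null direction \cite{ABL}. On $\mathcal U$ it is therefore one of $\ell,n$, say $\ell$. The plane $\Pi^\perp$ is orthogonal to $\ell$, so it is tangent to the horizon. Hence $\theta_{(\ell)}$ is the expansion of the horizon, which is zero.

(b) Here $\ell$ and $n$ are the radial null directions. We have $\theta_{(\ell)}=2\ell(r)/r$, $\theta_{(n)}=2n(r)/r$ and $\nabla_ar\nabla^ar=-2\ell(r)n(r)$.

(c) For the Kerr metric, in the coordinates $(v,r,\theta,\phi)$,
\[
\ell_K=\varrho^{-2}\big[(r^2+a^2)\partial_v+\tfrac12\Delta\,\partial_r+a\,\partial_\phi\big],\qquad n_K=-\partial_r .
\]
Their expansions are $r\Delta/\varrho^4$ and $-2r/\varrho^2$, so
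\[
Q_K=\frac{4r^2\Delta}{\varrho^6}.
\]
On $r_1\le r\le R$ this vanishes only at $r_+$. There $\partial_rQ_K$ has a positive lower bound, including on the axis and when $a=0$.

The invariant $Q$ is a smooth function of the 3-jet of the metric near the Kerr jets. So $Q-Q_K=O(\eta)$ in $C^1$ once $\eta$ is small. On each radial line $Q$ then has exactly one zero, which is simple and within $O(\eta)$ of $r_+$. The implicit function theorem gives the smooth function $f$, and (a) gives the statement about non-expanding horizons.

To locate the event horizon, note that for the Kerr metric
\[
g^{-1}(dt,dt)=-1-\frac{2Mr}{\varrho^2},\qquad g^{-1}(dt,dr)=\frac{2Mr}{\varrho^2},\qquad g^{-1}(dr,dr)=\frac\Delta{\varrho^2}.
\]
For $g$ these hold up to $O(\eta)$, so $t$ is a time function. Fix $t'\ge t_1$ and consider the region $t\ge t'$, with $c$ a large constant independent of $t'$.

Where $r\le r_+-c\,\eta(t')$, the covector $dr$ is timelike and lies in the cone opposite to $dt$. So $r$ decreases along future causal curves there, and they never reach $r=R$.

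Where $r\ge r_++c\,\eta(t')$, the future-directed vector field $T=\ell_K+(\Delta/4\varrho^2)\,n_K$ satisfies
\[
g(T,T)=-\frac{\Delta}{2\varrho^2}+O(\eta)<0,\qquad dr(T)=\frac{\Delta}{4\varrho^2}>0 .
\]
Its integral curves are timelike and reach $r=R$. Hence the event horizon at time $t'$ lies between these two radii.
\end{proof}

\subsection*{Discussion}

The conjecture of \cite{CMS} asked for a horizon that is unique, smooth, locally determined, independent of any foliation and algebraically special. For generic vacuum black holes the last requirement cannot be met. Near Kerr the others can all be met together.

\paragraph{Dynamical horizons:}
Theorem 3(c) applies to every black hole covered by the stability theorem \cite{Hintz}, including the counterexamples of Theorem 2. In these spacetimes the hypersurface $Q=0$ approaches the event horizon at the rate $O(t^{-2-\epsilon})$. We do not claim that it is a marginally trapped tube outside spherical symmetry, since $\Pi^\perp$ need not be integrable. Nor do we know whether it persists through the strongly nonlinear phase of a merger, where it may leave $\mathcal U$. Theorem 1 says nothing about classes of data with a continuous symmetry, and our counterexample to Part II is not a vacuum solution.

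\paragraph{Computability:}
To evaluate $Q$ one needs the dominant eigenvector of the complex $3\times3$ matrix formed from the electric and magnetic parts of the Weyl tensor, together with its first spacetime derivatives. No elliptic equation has to be solved. Near Kerr the zero is simple, so it can be found from a change of sign along each radial line. The invariant escapes Proposition 1 because it distinguishes the timelike plane $\Pi$ from the spacelike plane $\Pi^\perp$, and the Wick rotation in that proof interchanges the two.

\end{document}
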